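\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\kp}{\varkappa}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\sA}{\mathsf A}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\hL}{\hat\Lambda}
\newcommand{\hx}{\hat x}
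\newcommand{\hy}{\hat y}
\newcommand{\hw}{\hat w}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Relativistic Toda Chain with General Boundary Interaction\\
at Root of Unity: All Eigenvectors and Their Degeneracies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We separate the variables in the relativistic Toda chain at a root of unity of any order, with general non-resonant boundary matrices and with no genericity condition on the bulk parameters. Every eigenspace is described by Slater determinants of solutions of one Baxter equation. For $n$ particles its dimension is $2^{\nu-n}$, where $\nu$ is the number of independent solutions.
\end{abstract}

\section{Introduction}

Separation of Variables in Sklyanin's form \cite{Skl} has two steps. One diagonalizes an entry of the monodromy matrix and takes its operator zeros as coordinates. In these coordinates the eigenvectors of the Hamiltonians are products of solutions of a Baxter equation. Together with the reflection equation \cite{SklB}, the method was applied to Toda chains with boundary interaction in \cite{KT,IS}. The non-relativistic chain of type $BC$ was treated recently in \cite{BDK}.

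At a root of unity of order $N$ the relativistic Toda chain (RTC) becomes an $N$-state spin chain \cite{PS}. Iorgov, Roubtsov, Shadura and Tykhyy \cite{IRST} constructed its eigenvectors when four of the eight boundary parameters vanish. Their formulas need distinct separated variables, and they do not address completeness.

The strongest later result is due to Maillet, Niccoli and Pezelier \cite{MNP}. They consider general boundary matrices and the Bazhanov--Stroganov $L$-operator, of which the Toda operator is a degeneration. For odd $N$ and almost all parameters they prove that the spectrum is simple and give all eigenvectors. Functional relations for that model were found in \cite{Xu}. More recently, the spectra of a class of transfer matrices that includes the open RTC were found for odd $N$, up to multiplicities \cite{IKTY}, and the spectrum of the periodic Baxter--Fendley chain was described with algebraic multiplicities \cite{LLB}. These works do not give the eigenvectors when separated variables collide, when the operator to be diagonalized has Jordan blocks, or when a level is degenerate.

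Our goal is to solve the two-boundary RTC in these cases too, for all $N\ge2$. The main result is Theorem~\ref{main}. It holds for \emph{all} values of the bulk parameters, under an explicit non-resonance condition on the boundary matrices alone. It describes each eigenspace through the solutions of one Baxter equation and shows that its dimension is $2^{\nu-n}$, where $n$ is the number of particles and $\nu$ the number of independent solutions. Theorem~\ref{spec} does not need non-resonance. It gives the algebraic multiplicities and expresses every non-degenerate eigenvector as one $n\times n$ determinant in the original spin basis.

Several ingredients come from earlier work. Separation at generic parameters follows \cite{Skl,IRST,MNP}, and the classical polynomials of Section~2 are a boundary version of Tarasov's averages \cite{Tar}. The interpolation operators of Section~5 are those of \cite{ER,BT}. The exterior power on which they act is modelled on Arinkin's construction of the Poincar\'e sheaf \cite{Ar}. Counting eigenvalues by B\'ezout's theorem is done in \cite{LLB}, and treating an algebra of Hamiltonians as a complete intersection goes back to \cite{MTV}. Degeneracies equal to powers of two are known in the six-vertex model at roots of unity, where they come from a loop algebra symmetry \cite{DFM}.

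Section~2 defines the model. Section~3 studies one particle, and Section~4 the one-boundary chain at generic parameters. Section~5 proves the main theorem and Section~6 the determinant formula. Section~7 exhibits a homogeneous chain of the type considered in \cite{IRST} with a level of degeneracy at least $2^{n/2}$. It also shows that the non-resonance condition cannot be omitted. A dimension count is left to Appendix~A.

\section{The model and its Hamiltonians}

Let $\om$ be a primitive $N$-th root of unity and $\epsilon=(-1)^{N-1}$. The quantum space is $\cV=\cV_1\otimes\dots\otimes\cV_n$ with $\cV_k=\C^N$. On $\cV_k$ act operators with
\[
\bu_k\bv_k=\om\bv_k\bu_k,\qquad \bu_k^N=u_k^N,\qquad \bv_k^N=v_k^N .
\]
The \emph{bulk parameters} $u_k,v_k,\kp_k$ are arbitrary non-zero numbers. We use the matrices of \cite{IRST}, with their parameter $\theta$ rescaled to $1$. Writing $s(\lm)=\lm^{-1}-\lm$, they are
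\begin{gather*}
L_k=\begin{pmatrix}1+\kp_k\bv_k/\lm&-\bu_k/\lm\\ \bu_k^{-1}\bv_k&0\end{pmatrix},\qquad
\widetilde L_k=\lm\sigma_xL_k(1/\lm)^{-1}\sigma_x=
\begin{pmatrix}\kp_k\lm+\om\bv_k^{-1}&-\bu_k^{-1}\\ \lm\bv_k^{-1}\bu_k&0\end{pmatrix},\\
K_-=\begin{pmatrix}\alpha_-s(\lm)&\eta_-+\beta_-/\lm\\ \eta_-+\beta_-\lm&\delta_-s(\lm)\end{pmatrix},\qquad
K_+=\begin{pmatrix}\om\alpha_+s(\lm/\om)&\eta_++\om\beta_+/\lm\\ \om\eta_++\beta_+\lm&\delta_+s(\lm/\om)\end{pmatrix}.
\end{gather*}
The eigenvectors in \cite{IRST} are for $\beta_\pm=\delta_\pm=0$. Put $U_0=K_-$ and $U_k=-\widetilde L_kU_{k-1}L_k$, and let $\cA,\cB,\cC,\cD$ be the entries $11,12,21,22$ of $U_n$.

We use two known facts \cite{SklB,IRST}. First, the operators $\boldsymbol t(\lm)=\Tr K_+(\lm)U_n(\lm)$ commute, for every choice of the boundary parameters. Second, $U_n$ satisfies the reflection equation. We need only its components $[\cA(\lm),\cA(\mu)]=0$ and
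\begin{gather}
(\lm\mu-\om)[\cC(\lm),\cC(\mu)]=(1-\om)\lm\mu\bigl(\cD(\mu)\cA(\lm)-\cD(\lm)\cA(\mu)\bigr),\label{CC}\\
(\lm-\mu)(\lm\mu-\om)\cA(\lm)\cC(\mu)-(\lm-\om\mu)(\lm\mu-1)\cC(\mu)\cA(\lm)\nonumber\\
\qquad=(\om-1)\mu\bigl(\lm(\lm-\mu)\cB(\lm)+(\lm\mu-1)\cC(\lm)\bigr)\cA(\mu).\label{AC}
\end{gather}
By the definition of $\widetilde L_k$, the product $\sigma_xU_k(1/\lm)\sigma_xU_k(\lm)$ is the same scalar for all $k$. Its first entry gives
\begin{equation}\label{qdet}
\cC(1/\lm)\cC(\lm)+\cD(1/\lm)\cA(\lm)=\Delta(\lm):=-\det K_-(\lm).
\end{equation}

Let $\La=\La(\lm)=\lm+\om/\lm$. As in the current presentation of the reflection algebra \cite{BSh}, we write
\begin{equation}\label{dec}
U_k=s(\lm)\begin{pmatrix}a_k&-x_k-\om y_k/\lm\\ \om x_k+\lm y_k&d_k\end{pmatrix}
+\begin{pmatrix}0&p_k/\lm-q_k\\ p_k\lm-q_k&0\end{pmatrix},
\end{equation}
where $a_k,x_k,y_k,d_k$ are polynomials in $\La$ and $p_k,q_k$ are numbers. For $k=0$ this holds with $(a_0,x_0,y_0,d_0)=(\alpha_-,0,0,\delta_-)$ and $(p_0,q_0)=(\beta_-,-\eta_-)$. Matrix multiplication shows that the form is preserved. With the index $k$ omitted on $\bu,\bv,\kp$ and the index $k-1$ on $a,x,y,d,p,q$, one finds $(p_k,q_k)=(q,p)$ and
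\begin{equation}\label{rec}
\begin{split}
x_k&=y-\kp\bu\,a,\qquad y_k=x-\bv^{-1}\bu\,a,\qquad d_k=\bv^{-1}\bu^2a,\\
a_k&=-(\kp\La+\kp^2\bv+\om\bv^{-1})a+\bu^{-1}\bigl((1+\om)x+\La y-p\bigr)\\
&\quad+\kp\bu^{-1}\bv\bigl(\La x+(1+\om)y-q\bigr)+\bu^{-2}\bv\,d .
\end{split}
\end{equation}
From now on $\alpha_-\ne0$ and $\alpha_+=1$. With $c_k=\alpha_-\prod_{j\le k}(-\kp_j)$, the leading terms of $a_k,x_k,y_k$ are
\begin{equation}\label{lead}
c_k\La^k,\qquad c_k\bu_k\La^{k-1},\qquad c_k\kp_k^{-1}\bv_k^{-1}\bu_k\La^{k-1}.
\end{equation}
If $a_n(\La(\mu))\psi=0$, then \eqref{AC} reads
\begin{equation}\label{shift}
(\La-\La(\mu))\,a_n(\La)\cC(\mu)\psi=(\La-\La(\om\mu))\,\cC(\mu)a_n(\La)\psi .
\end{equation}

By \eqref{dec}, $\boldsymbol t(\lm)$ differs by a scalar function from $(\La^2-(1+\om)^2)h(\La)$, where
\begin{equation}\label{h}
h(\La)=a_n+\beta_+x_n-\eta_+y_n+\om^{-1}\delta_+d_n=c_n\La^n+\sum_{j=0}^{n-1}H_j\La^j .
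\end{equation}
The $H_j$ are the commuting Hamiltonians. For a polynomial $E(\La)=c_n\La^n+\sum_{j<n}E_j\La^j$ we denote by $\cV_E$ the joint eigenspace on which $H_j=E_j$. The one-boundary RTC is the case $h=a_n$.

Call a boundary matrix \emph{non-resonant} if its determinant is not identically zero and the zeros of the determinant in $\C^\times$, listed with multiplicity, have distinct $N$-th powers. The hypothesis of the main theorem is
\begin{equation}\tag{NR}
K_-\text{ is non-resonant, and either $\delta_+=0$ or $K_+$ is non-resonant.}
\end{equation}
In the setting of \cite{IRST} it only says that $\eta_-\ne0$.

Define the polynomial $T$ by $T(\gamma+\gamma',\gamma\gamma')=\gamma^N+\gamma'^N$. In particular $T(\La(\lm),\om)=\lm^N+\lm^{-N}$. Put $(p,q)=(p_n,q_n)$, $g=-\alpha_-\delta_-$, and write $\bar p=T(p,g)$, $\bar q=T(q,g)$. Then
\[
\Delta(\lm)=p^2+q^2-pq(\lm+\lm^{-1})+g(\lm-\lm^{-1})^2 .
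\]
Let $r_1,r_2$ be the roots of $t^2-pt+g$ and $r_3,r_4$ those of $t^2-qt+g$. For $g\ne0$ the zeros of $\Delta$ are $r_i/r_j$ with $i\in\{1,2\}$, $j\in\{3,4\}$. For $g=0$ we have $\Delta=(p-q\lm)(p-q/\lm)$. Hence (NR) implies
\begin{equation}\label{nr}
\bar p\ne\pm\bar q,\qquad\text{and, if $g\ne0$,}\quad r_1^N\ne r_2^N,\quad r_3^N\ne r_4^N .
\end{equation}
For the other boundary put
\[
b=\beta_+,\qquad 1-\eta_+t-\delta_+t^2=(1+rt)(1+r't),\qquad \vartheta=1-(-ru_n)^N,
\]
with $r=0$ if $\delta_+=0$. The function $-\om^{-1}\det K_+(\om\lm)$ has the form of $\Delta$, with $(p,q,g)$ replaced by $(b,r+r',rr')$. So under (NR) we have $r^N\ne r'^N$ when $\delta_+\ne0$. We then label the roots so that $\vartheta\ne0$.

Finally we define the classical polynomials in a variable $z$. Let
\begin{gather*}
F_k(z,X,Y)=zXY+X^2+Y^2-\bar p_kX-\bar q_kY+g^N,\\
\xi_k=\epsilon^{k-1}(c_ku_k)^N,\qquad \zeta_k=\epsilon^k\Bigl(\frac{c_ku_k}{\kp_kv_k}\Bigr)^N .
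\end{gather*}
Starting from $\sA_0=1$ and $\sX_0=\sY_0=0$, set
\begin{equation}\label{cl}
\sX_k=\sY_{k-1}+\xi_k\sA_{k-1},\qquad \sY_k=\sX_{k-1}+\zeta_k\sA_{k-1},\qquad
\sA_k=\frac{F_k(z,\sX_k,\sY_k)}{\xi_k\zeta_k\sA_{k-1}} .
\end{equation}
Since $F_k(z,X,Y)=F_{k-1}(z,Y,X)$, the division is exact, and $\sA_k$ is monic of degree $k$. We write $\sA,\sX,\sY$ for $\sA_n,\sX_n,\sY_n$ computed with $\zeta_n$ replaced by $\vartheta\zeta_n$. The product $\vartheta\sA$ is a well-defined polynomial even at $\vartheta=0$.

\section{One-particle modules}

Let $\Sigma\subset\C^3$ be the irreducible surface $F_n(z,X,Y)=0$. Put
\[
\phi(t)=t^2-pt+g,\qquad W=\bar q-Y-zX .
\]
The equation of $\Sigma$ says that $\prod_{j\in\Z_N}\phi(\gamma\om^j)=YW$ for $\gamma^N=X$. At a point of $\Sigma$ with $XY\ne0$ choose $N\times N$ matrices with $\hy\hx=\om\hx\hy$, $\hx^N=X$, $\hy^N=Y$. They are unique up to conjugation. Put
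\[
\hw=\om^{-1}\phi(\hx)\hy^{-1},\qquad \hL=\hx^{-1}(q-\hy-\om\hw).
\]
Then $\hw^N=W$ and
\begin{equation}\label{AW}
\hx\hL\hy+\hx^2+\hy^2-p\hx-q\hy+g=0 .
\end{equation}
We call $(\hL,\hx,\hy)$ a \emph{torus module}. It is a representation of a degenerate form of Zhedanov's Askey--Wilson algebra \cite{Zh}. By \eqref{rec} it is also the chain with one site: $a_1=c_1(\La-\hL)$, $x_1=\hx$, $y_1=\hy$.

A \emph{one-particle module} at a point of $\Sigma$ is any limit of torus modules whose points tend to that point. In such a module we put $\hw=\om^{-1}(q-\hy-\hx\hL)$. There are two symmetries,
\begin{equation}\label{moves}
(\hL,\hx,\hy)\mapsto(\hL^{\mathrm t},\hy^{\mathrm t},\hx^{\mathrm t}),\qquad
(\hL,\hx,\hy)\mapsto(\hL,\hw,\hx).
\end{equation}
Both are polynomial with polynomial inverse. Both preserve $\hy\hx=\om\hx\hy$ and \eqref{AW}, with $p$ and $q$ exchanged; for the second this follows from $\hL\hx=q-\om\hy-\hw$. They send $(X,Y)$ to $(Y,X)$ and to $(W,X)$. Since the points with $XYW\ne0$ are dense, they map one-particle modules to one-particle modules.

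A \emph{cyclic tridiagonal} matrix is the sum of a diagonal matrix and two weighted cyclic shifts in opposite directions. Its determinant is
\begin{equation}\label{tri}
\Gamma+\epsilon(\Pi_++\Pi_-),\qquad \Gamma=\Tr\prod_{j\in\Z_N}\begin{pmatrix}\ell_j&-\ell_j'\\1&0\end{pmatrix}.
\end{equation}
Here $\Pi_\pm$ are the products of the weights of each shift, $\ell_j$ are the diagonal entries, and $\ell_j'$ is the product of the two weights between $j-1$ and $j$.

A torus module has a basis with $\hx e_j=\gamma\om^je_j$ and
\begin{equation}\label{basis}
\begin{aligned}
\hy e_j&=e_{j-1},&\om\hw e_{j-1}&=\phi(\gamma\om^j)e_j\qquad(j\ne0),\\
\hy e_0&=Ye_{-1},&\om\hw e_{-1}&=Y^{-1}\phi(\gamma)e_0 .
\end{aligned}
\end{equation}
So $k_0+k_1\hx+k_2\hy+k_3\hw$ is cyclic tridiagonal. Its $\Gamma$ is a polynomial in $\gamma$ of degree at most $N$, invariant under $\gamma\mapsto\om\gamma$. It is therefore determined by its top and constant terms, which gives
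\begin{equation}\label{lin}
\det(k_0+k_1\hx+k_2\hy+k_3\hw)=T(k_0,k_2k_3g/\om)+\epsilon\bigl(T(k_1,k_2k_3)X+k_2^NY+k_3^NW\bigr).
\end{equation}
Applied to $\hx(\La-\hL)=-q+\La\hx+\hy+\om\hw$, this yields
\begin{equation}\label{char}
\det(\La-\hL)=T(\La,\om)-z .
\end{equation}

Let $z=\mu^N+\mu^{-N}\ne\pm2$. By \eqref{char}, a one-particle module has a basis $e_\lm$, $\lm\in\mu\om^{\Z}$, with $\hL e_\lm=\La(\lm)e_\lm$, and these eigenvalues are distinct. Put $\lm^*=\om/\lm$ and
\begin{equation}\label{S}
Se_\lm=C(\lm)e_\lm,\qquad S'e_\lm=C(\lm^*)e_\lm,\qquad C(\lm)=s(\lm)(\om\hx+\lm\hy)+p\lm-q .
\end{equation}
These formulas can be solved for $\hx$ and $\hy$.

\begin{lemma}\label{lshift}
In a one-particle module with $z\ne\pm2$,
\begin{equation}\label{SS}
Se_\lm\in\C e_{\om\lm},\qquad S'e_\lm\in\C e_{\lm/\om},\qquad S'Se_\lm=\Delta(\lm)e_\lm .
\end{equation}
Conversely, if $\mu^{2N}\ne1$ and $\Delta$ has no zero in $\mu\om^\Z$, any $S,S'$ satisfying \eqref{SS} define a one-particle module.
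\end{lemma}

\begin{proof}
For torus modules \eqref{SS} is \eqref{shift} and \eqref{qdet} with $n=1$, and it survives limits. In the converse, the triples form up to conjugation an irreducible family with the two parameters $\mu$ and $S^N$. The torus modules in this family are a constructible subset on which $(\Tr\hx^N,\Tr\hy^N)$ takes a two-dimensional set of values. So they are dense.
\end{proof}

The Baxter operator will be $P(\hL)-G$, where $P$ is a polynomial and
\[
G=r\hw+b\hx+r'\hy .
\]

\begin{lemma}\label{ldet}
Let $P=\pi\La^d+\cdots$ with $d\ge1$, and put $\bar b=T(b,rr')$. In every one-particle module
\begin{equation}\label{det}
\det(P(\hL)-G)=\Phi_P(z)-r^NW-\bar bX-r'^NY,
\end{equation}
where $\Phi_P$ is a polynomial in $z$ with leading term $\epsilon^d\pi^Nz^d$. It depends polynomially on $p,q,g,r,b,r'$ and on the coefficients of $P$. Its part of top degree in these coefficients is $\prod_{\lm\in\mu\om^\Z}P(\La(\lm))$. The polynomial $\Phi_P$ for $G=\hx$ and parameters $(p,q)$ equals that for $G=\hy$ and parameters $(q,p)$.
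\end{lemma}

\begin{proof}
For $z\ne\pm2$, solving \eqref{S} gives, with $\chi(\lm)=r'-b/\lm+r/\lm^2$,
\begin{equation}\label{G}
Ge_\lm=\left[\frac{\chi(\lm)(S-p\lm+q)}{s(\lm)(\lm-\lm^*)}
+\frac{\chi(\lm^*)(S'-p\lm^*+q)}{s(\lm^*)(\lm^*-\lm)}+\frac{rq}{\om}\right]e_\lm .
\end{equation}
Thus $P(\hL)-G$ is cyclic tridiagonal, and its $\Pi_\pm$ do not depend on $P$. By \eqref{SS} its $\Gamma$ is an explicit rational function $\Gamma_P(\mu)$. We compute $\det(-G)$ from \eqref{lin} and obtain \eqref{det} with
\[
\Phi_P=\Gamma_P-\Gamma_0+T(0,rr'g/\om).
\]
The determinant does not depend on the choice of $\mu$, so $\Phi_P$ is rational in $z$. It has no poles, because every value of $z$ occurs at a point with $XY\ne0$. As $\mu\to\infty$, the diagonal entries of $G$ and the products of its opposite weights stay bounded. This gives the leading term. The dependence on the parameters is read off from \eqref{tri}, and the last assertion follows by transposition.
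\end{proof}

\begin{lemma}\label{llocal}
Assume {\rm(NR)}. Each point of $\Sigma$ has a neighbourhood in $\C^3$ with holomorphic matrix functions $\hL,\hx,\hy$ whose values at the points of $\Sigma$ are one-particle modules. In these modules the eigenspaces of $\hL$ are one-dimensional. If $(r,b,r')\ne0$, then $\dim\ker(P(\hL)-G)\le2$ for every polynomial $P$.
\end{lemma}

\begin{proof}
If $XY\ne0$ at the given point, use \eqref{basis}. If $X\ne0=Y$, choose the branch of $\gamma=X^{1/N}$ so that $\phi(\gamma)=0$ at the point. By \eqref{nr} no other $\phi(\gamma\om^j)$ vanishes there. So in \eqref{basis} we may replace $Y^{-1}\phi(\gamma)$ by the holomorphic function $W/\prod_{j\ne0}\phi(\gamma\om^j)$, which agrees with it on $\Sigma$. The case $Y\ne0=X$ follows by transposition. If $X=Y=0$, then $g=0$, and after a transposition we may assume $\bar q\ne0$. The second symmetry in \eqref{moves} takes the point to $(X,Y)=(\bar q,0)$, which has been treated.

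For $z\ne\pm2$ the eigenvalues of $\hL$ are simple. Let $z=z_0=\pm2$. Then $\partial_XF_n\mp\partial_YF_n=-\bar p\pm\bar q\ne0$, so through the point passes a curve in $\Sigma$ with parameter $z$. If $\La_0$ is an eigenvalue of $\hL$ at the point, then $\det(\La_0-\hL)=z_0-z$ has a simple zero along this curve. The corank of a holomorphic matrix is at most the order of the zero of its determinant, so the eigenspace is a line.

It remains to bound the kernel of $P(\hL)-G$. The section of $\Sigma$ by the plane $z=\pm2$ is a smooth parabola, since $\bar p\ne\pm\bar q$. On that plane the determinant in \eqref{det} is a non-constant affine function of $X,Y$: either $r^N\ne r'^N$, or $r=r'=0$ and $b\ne0$. Its zeros on the parabola have order at most two, which gives the bound.

For $z\ne\pm2$ we use \eqref{G}. By (NR), $\Delta$ has at most one zero in $\mu\om^\Z$, so each of $S,S'$ has at most one zero weight. The function $\chi$ cannot vanish both in $\mu\om^\Z$ and in $\mu^{-1}\om^\Z$. Indeed, it has at most one zero if $r=0$, and otherwise the product of its zeros is $r/r'$, whose $N$-th power is not $1$. Hence one of the two shifts in \eqref{G} has at most one zero weight. The three-term recursion then determines a null vector from two consecutive components.
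\end{proof}

\section{Eigenvectors for the one-boundary RTC at generic parameters}

An index $i$ on a one-particle operator indicates the tensor factor on which it acts.

\begin{proposition}\label{generic}
Fix the $\kp_k$ and a matrix $K_-$ with $\Delta\not\equiv0$. For $(u_k,v_k)$ in a non-empty Zariski open set, $\sA_n$ has simple roots $\rho_1,\dots,\rho_n$, and $\cV\cong M_1\otimes\dots\otimes M_n$, where $M_i$ is the torus module at $(\rho_i,\sX_n(\rho_i),\sY_n(\rho_i))$. Under this isomorphism
\begin{equation}\label{gen}
a_n=c_n\prod_i(\La-\hL_i),\qquad
x_n=\sum_i\hx_i\prod_{j\ne i}\frac{\La-\hL_j}{\hL_i-\hL_j},\qquad
y_n=\sum_i\hy_i\prod_{j\ne i}\frac{\La-\hL_j}{\hL_i-\hL_j}.
\end{equation}
\end{proposition}

We call such parameters \emph{generic}.

\begin{proof}
\emph{The tensor product.} Write a joint eigenvalue of $a_n$ as $c_n\prod_i(\La-\La(\mu_i))$. We require, for every eigenvalue, that the $2n$ numbers $\mu_i^{\pm N}$ are distinct and that $\Delta$ has no zero in any $\mu_i\om^\Z$. This is a Zariski open condition. To see that it can be met, take $u_k=\varepsilon^{-k}$ with $\varepsilon\to0$. By \eqref{rec}, $a_n$ tends to $c_n\prod_k(\La-\La(-\kp_k\bv_k))$, which satisfies the condition for suitable $v_k$.

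On an eigenvector $\psi$ put $S_i\psi=\cC(\mu_i)\psi$ and $S_i'\psi=\cC(\mu_i^*)\psi$. By \eqref{shift} these operators replace $\mu_i$ by $\om\mu_i$ and by $\mu_i/\om$. By \eqref{qdet}, $S_i'S_i\psi=\Delta(\mu_i)\psi\ne0$. So one eigenvector produces $N^n$ eigenvectors with distinct eigenvalues, and they form a basis. The $S_i$ commute by \eqref{CC}, so each $S_i^N$ is a scalar. By Lemma~\ref{lshift}, $\cV$ is a tensor product of one-particle modules at some points $(\rho_i,X_i,Y_i)$, with distinct $\rho_i=\mu_i^N+\mu_i^{-N}$. Comparing \eqref{dec} with \eqref{S} gives $x_n(\La(\mu_i))\psi=\hx_i\psi$ and $y_n(\La(\mu_i))\psi=\hy_i\psi$. Lagrange interpolation now gives \eqref{gen}.

\emph{The values $X_i$ and $Y_i$.} We use induction on $n$; the case $n=1$ is the definition of a torus module. The operators $x_n(\La)$ commute, because they arise from $\boldsymbol t(\lm)$ when $\alpha_+=\delta_+=\eta_+=0$. Take a joint left eigenvector, with eigenvalue $P(\La)$. It annihilates the image of $P(\hL_i)-\hx_i$, so $\Phi_P(\rho_i)=X_i$ by \eqref{det} with $G=\hx$.

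On the other hand, $x_n=y_{n-1}-\kp_n\bu_na_{n-1}$. In the decomposition for $n-1$ sites the same left eigenvector therefore annihilates the image of $P(\hL_i)-\hy_i$. By induction and the last assertion of Lemma~\ref{ldet}, $\Phi_P=\sY_{n-1}$ at the $n-1$ roots of $\sA_{n-1}$. By \eqref{lead} the leading term of $\Phi_P$ is $\xi_nz^{n-1}$. Hence $\Phi_P=\sX_n$ and $X_i=\sX_n(\rho_i)$. Exchanging $x$ and $y$ gives $Y_i=\sY_n(\rho_i)$.

\emph{The values $\rho_i$.} Let $R=\C[\xi_k^{\pm1},\zeta_k^{\pm1}]=\C[u_k^{\pm N},v_k^{\pm N}]$. The coefficients of $B(z)=\prod_i(z-\rho_i)$ lie in $R$, because they are normalized traces of fixed polynomials in the coefficients of $a_n/c_n$. Our points lie on $\Sigma$, so \eqref{cl} shows that $B$ divides $\sA_n\sA_{n-1}$ in $R[z]$.

We claim that each $\sA_k$ is irreducible in $R[z]$. This is clear for $k=1$. For $k\ge2$, $\xi_k\zeta_k\sA_k$ is a quadratic polynomial in $\xi_k,\zeta_k$. Its quadratic part is $(\xi_k^2+z\xi_k\zeta_k+\zeta_k^2)\sA_{k-1}$, and its constant term is $\xi_{k-1}\zeta_{k-1}\sA_{k-2}$. The quadratic form is irreducible since $z^2-4$ is not a square, and $\sA_{k-1},\sA_{k-2}$ are coprime by induction. Gauss's lemma proves the claim.

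Since $\deg B>\deg\sA_{n-1}$, it follows that $B=\sA_n$. Irreducibility also shows that generically $\sX_n\sY_n$ does not vanish at any $\rho_i$.
\end{proof}

\section{Eigenvectors for the two-boundary RTC.\\ Separation of variables without genericity}

We first remove the term $d_n$ from \eqref{h}. The substitution that does this is of the kind known as a quantum cluster mutation. Suppose $\vartheta\ne0$ and put
\[
\check\bv_n^{-1}=(1+r\bu_n)\bv_n^{-1}.
\]
Then $\bu_n,\check\bv_n$ is a Weyl pair on $\cV_n$, and $\check\bv_n^{-N}=\vartheta v_n^{-N}$. Replacing $\bv_n$ by $\check\bv_n$ gives the \emph{modified chain}. We denote its polynomials $a_n,x_n,y_n$ by $\check a,\check x,\check y$. Its classical polynomials are $\sA,\sX,\sY$.

\begin{lemma}\label{lmut}
With $\sigma=r/\om$,
\begin{equation}\label{mut}
h=(1+\sigma\bu_n)\check a+(b-\sigma\La)\check x+(r'-\sigma)\check y+\sigma q .
\end{equation}
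\end{lemma}

\begin{proof}
We abbreviate as in \eqref{rec}. Note that $\check x=x_n$ and $q_n=p_{n-1}$. Since $\bv=(1+\sigma\bu)\check\bv$, the terms of $h$ containing $\bv$ equal the terms of $(1+\sigma\bu)\check a$ containing $\check\bv$. The terms of $h$ containing $\bv^{-1}$ are
\[
-\om(1-\eta_+\bu-\delta_+\bu^2)\bv^{-1}a=-\om(1+r'\bu)\check\bv^{-1}a .
\]
Collecting the remaining terms, we get
\[
h-(1+\sigma\bu)\check a=b\check x-\sigma\La(y-\kp\bu a)+(r'-\sigma)(x-\check\bv^{-1}\bu a)+\sigma p_{n-1},
\]
which is \eqref{mut}.
\end{proof}

Observe that $\hx(b-\sigma\hL)+(r'-\sigma)\hy+\sigma q=G$. So if the modified chain is generic, interpolation in \eqref{mut} gives
\begin{equation}\label{hgen}
h=c_n\prod_i(\La-\hL_i)+\sum_iG_i\prod_{j\ne i}\frac{\La-\hL_j}{\hL_i-\hL_j}.
\end{equation}

For the rest of this section we assume (NR) and let the bulk parameters be arbitrary. Put
\[
\cO=\C[z]/(\sA),\qquad M=\cO^N .
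\]
Let $\rho$ be a root of $\sA$, of multiplicity $m_\rho$. By \eqref{cl} the point $(\rho,\sX(\rho),\sY(\rho))$ lies on $\Sigma$. Substitute $(z,\sX(z),\sY(z))$ into the matrices of Lemma~\ref{llocal} at this point, and reduce modulo $(z-\rho)^{m_\rho}$. Doing so for every root defines $\cO$-linear operators $\hL,\hx,\hy$ on $M$.

Now vary the bulk parameters of the modified chain slightly, keep the same matrix functions, and take remainders modulo $\sA$ by Hermite interpolation. The operators on $M\cong\C^{Nn}$ then vary continuously. At generic parameters $M=M_1\oplus\dots\oplus M_n$. By continuity, $T(\hL,\om)=z$ and \eqref{det} hold over $\cO$ at all parameters. If $T(\La_0,\om)=\rho$, then $z-\rho$ is a multiple of $\hL-\La_0$. So $\hL-\La_0$ has the same cokernel on $M$ and on $M/(z-\rho)M$. By Lemma~\ref{llocal}, all eigenspaces of $\hL$ on $M$ are therefore lines.

We regard $\bigwedge^nM$ as the antisymmetric tensors in $M^{\otimes n}$, all tensor products being over $\C$. Define
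\[
\widetilde M=\Bigl\{\psi\in M^{\otimes n}:\ \prod_i(t-z_i)\,\psi=\sA(t)\psi\ \text{ for all }t\Bigr\},\qquad
\cF=\widetilde M\cap{\textstyle\bigwedge^n}M .
\]
The space $\cF$ takes the place of the basis of separated variables. Let $\cF'$ consist of the tensors in $\widetilde M$ that are antisymmetric in the factors $2,\dots,n$.

\begin{lemma}\label{lJ}
The spaces $\cF,\cF'$ vary continuously with the parameters, $\dim\cF=N^n$, and the map
\[
J:\cF^{\oplus n}\to\cF',\qquad J(\psi_0,\dots,\psi_{n-1})=\sum_j\hL_1^j\psi_j ,
\]
is bijective.
\end{lemma}

\begin{proof}
The dual of $M$ is again free of rank $N$ over $\cO$. So the dual of $\widetilde M$ is a sum of $N^n$ copies of the algebra generated by $z_1,\dots,z_n$ with the relation $\prod_i(t-z_i)=\sA(t)$. This algebra has dimension $n!$ for every monic $\sA$. Hence $\widetilde M$ has constant dimension and varies continuously. The same is true of $\cF$ and $\cF'$, which are images of projectors on $\widetilde M$. At generic parameters $\widetilde M$ is the sum of the $n!$ reorderings of $M_1\otimes\dots\otimes M_n$. Thus $\dim\cF=N^n$ and $\dim\cF'=nN^n$, and it suffices to show that $J$ is injective.

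Let $\sum_{j\le k}\hL_1^j\psi_j=0$ with $k<n$. Multiply by $\hL_1^{n-1-k}\hL_2^{n-2}\hL_3^{n-3}\cdots\hL_n^0$ and symmetrize. The terms with $j<k$ have a repeated exponent and drop out. We are left with $V\psi_k=0$, where $V=\prod_{i<j}(\hL_i-\hL_j)$.

Since the eigenspaces of $\hL$ are lines, there is a functional $\ell$ such that the $\ell\circ\hL^j$ span $M^*$. For any polynomial $f$, the number $\ell^{\otimes n}\bigl(f(\hL_1,\dots,\hL_n)\psi_k\bigr)$ depends only on the antisymmetric part of $f$. That part is divisible by $V$, so all these numbers vanish. Hence $\psi_k=0$.
\end{proof}

An $\cO$-linear operator $Z$ on $M$, acting in the first factor, maps $\cF$ to $\cF'$. By Lemma~\ref{lJ} it therefore defines operators $Z^{(j)}$ on $\cF$, and a polynomial $[Z]$, by
\[
Z_1\psi=\sum_{j<n}\hL_1^jZ^{(j)}\psi,\qquad [Z](\La)=\sum_{j<n}\La^jZ^{(j)} .
\]
This is Lagrange interpolation at the nodes $\hL_i$, in a form that remains valid when the nodes collide. The \emph{Baxter equation} for a polynomial $E$ is
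\begin{equation}\label{Baxter}
\bigl(E(\hL)-r\hw-b\hx-r'\hy\bigr)Q=0,\qquad Q\in M .
\end{equation}
Let $\cK_E$ be its space of solutions and $\nu(E)=\dim\cK_E$. At a simple root $\rho\ne\pm2$ it is the three-term relation given by \eqref{G}.

\begin{theorem}\label{main}
Assume {\rm(NR)}. For all $N\ge2$, $n\ge1$ and all non-zero $u_k,v_k,\kp_k$ the following holds.
\begin{enumerate}
\item[\rm(i)] There is an isomorphism $\Psi:\cF\to\cV$, unique up to a factor, that carries $c_n\prod_i(\La-\hL_i)$, $[\hx]$, $[\hy]$ to $\check a$, $\check x$, $\check y$.
\item[\rm(ii)] For every $E$, we have $\cV_E=\Psi\bigl(\cF\cap\bigwedge^n\cK_E\bigr)$.
\item[\rm(iii)] $E$ is an eigenvalue if and only if $\det(E(\hL)-G)=0$ in $\cO$. In that case $\nu(E)\ge n$ and
\[
\dim\cV_E=2^{\,\nu(E)-n}.
\]
If $\nu(E)=n$, the eigenvector is $\Psi(Q_1\wedge\dots\wedge Q_n)$ for any basis $Q_1,\dots,Q_n$ of $\cK_E$.
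\end{enumerate}
\end{theorem}

\begin{proof}
(i) We first show that the coefficients of $\check a,\check x,\check y$ generate $\operatorname{End}\cV$. By \eqref{dec}, the algebra they generate contains $\cA,\cB,\cC$ of the modified chain. It contains $\cD$ by \eqref{qdet}, since $\cA(\lm)$ is invertible for almost all $\lm$. By \eqref{lead} it contains $\bu_n$ and $\check\bv_n$. So it contains the entries of $U_{n-1}=-\widetilde L_n^{-1}U_nL_n^{-1}$. Repeating the argument, we obtain all $\bu_k$ and $\bv_k$. In particular $\Psi$ is unique up to a factor.

At generic parameters, taking the component in $M_1\otimes\dots\otimes M_n$ identifies $\cF$ with this product. Under this identification
\[
[Z]=\sum_i\prod_{j\ne i}\frac{\La-\hL_j}{\hL_i-\hL_j}\,Z_i,\qquad
V[Z]V^{-1}=\sum_iZ_i\prod_{j\ne i}\frac{\La-\hL_j}{\hL_i-\hL_j}.
\]
So by Proposition~\ref{generic}, multiplication by $V$ provides $\Psi$. By \eqref{hgen} it also carries $c_n\prod_i(\La-\hL_i)+[G]$ to $h$, where $h$ is defined by \eqref{mut}.

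For arbitrary parameters, choose a sequence of generic ones converging to them, and normalize the corresponding maps $\Psi$ to have norm one. By Lemma~\ref{lJ} all the operators involved are continuous. A subsequence therefore converges to a non-zero map $\Psi$ with the same intertwining properties. Its image is invariant under $\operatorname{End}\cV$, so $\Psi$ is onto. It is bijective because $\dim\cF=N^n$.

(ii) Identify $\cV$ with $\cF$ by $\Psi$, so that $h=c_n\prod_i(\La-\hL_i)+[G]$. Substituting $\hL_1$ for $\La$ on the left of the coefficients, we get for $\psi\in\cF$
\[
\sum_{j<n}\hL_1^j(H_j-E_j)\psi=\bigl(G_1-E(\hL_1)\bigr)\psi .
\]
Since $J$ is injective, $\psi\in\cV_E$ if and only if the right-hand side vanishes. For antisymmetric $\psi$ this means $\psi\in\bigwedge^n\cK_E$.

(iii) The dimension of $\cF\cap\bigwedge^n\cK_E$ is computed in Appendix~A.
\end{proof}

The proof also computes $\Psi$. The procedure in part (i), applied to the three polynomials on $\cF$, produces Weyl operators $\bu_k',\bv_k'$ on $\cF$. In multi-index notation, with $\check\bv_n$ in place of $\bv_n$, the map $\Psi$ is then any non-zero sum
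\[
\sum_{i,j\in\Z_N^n}\bu^i\bv^j\,\Xi\,(\bu'^i\bv'^j)^{-1},
\]
where $\Xi:\cF\to\cV$ is a linear map. At generic parameters $\Psi(Q_1\wedge\dots\wedge Q_n)$ is $V$ times a product of one-particle solutions, which is the form of the eigenvectors in \cite{IRST,MNP}.

\section{Another formula for the eigenvectors}

In this section (NR) is not assumed. For $0\le j<n$ let $f_j(E_0,\dots,E_{n-1})$ be the coefficient of $z^j$ in
\begin{equation}\label{f}
\Phi_E(z)-\epsilon^nc_n^N\vartheta\sA-r^N(\bar q-\sY-z\sX)-\bar b\,\sX-r'^N\sY .
\end{equation}
The coefficient of $z^n$ vanishes, because $\vartheta=1+\epsilon r^Nu_n^N$. So for $\vartheta\ne0$ the equations $f_j=0$ say that the determinant \eqref{det} vanishes modulo $\sA$. Introduce the divided differences
\[
f_{jk}=\frac{f_j(E_0,\dots,E_{k-1},H_k,\dots,H_{n-1})-f_j(E_0,\dots,E_k,H_{k+1},\dots,H_{n-1})}{H_k-E_k},
\]
which are polynomials in the Hamiltonians, and put $\Omega_E=\det(f_{jk})_{j,k=0}^{n-1}$.

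\begin{theorem}\label{spec}
For all bulk parameters and all boundary matrices with $\alpha_-\ne0$, $\alpha_+=1$ the following holds.
\begin{enumerate}
\item[\rm(i)] The joint eigenvalues are exactly the solutions of $f_0=\dots=f_{n-1}=0$. The multiplicity of a solution equals the dimension of its generalized eigenspace.
\item[\rm(ii)] Let $E$ be an eigenvalue. If $\dim\cV_E=1$, the image of $\Omega_E$ is $\cV_E$; otherwise $\Omega_E=0$. In both cases $\Tr\Omega_E=\det(\partial f_j/\partial E_k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{ldet}, the parts of degree $N$ of the $f_j$ are the coefficients of $\prod_{\lm\in\mu\om^\Z}P(\La(\lm))$, where $P=\sum_{j<n}E_j\La^j$. They do not depend on the parameters and vanish together only at $P=0$. So the system has no solutions at infinity. It has $N^n$ solutions counted with multiplicity, and they vary continuously with the parameters.

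Let $\Delta\not\equiv0$, $\vartheta\ne0$, and let the modified chain be generic. By \eqref{hgen}, a left eigenvector with eigenvalue $E$ annihilates the images of all $E(\hL_i)-G_i$. Hence $E$ solves the system. There are $N^n$ distinct eigenvalues when $r=b=r'=0$, by Proposition~\ref{generic}, and therefore on a dense set of parameters. On this set the eigenvalues exhaust the solutions, and $f_j(H)=0$. Continuity extends both statements, with multiplicities, to all parameters.

(ii) We have $\sum_kf_{jk}(H_k-E_k)=f_j(H)=0$, so $(H_k-E_k)\Omega_E=0$ by Cramer's rule. Thus $\Omega_E$ vanishes on all generalized eigenspaces except the one belonging to $E$, which we call $\mathcal W$. By (i), $\mathcal W$ is a module over the local ring $R_E$ of the system at $E$, and $\dim\mathcal W=\dim R_E$.

The ring $R_E$ is a zero-dimensional complete intersection. Such a ring is self-injective, and its socle is one-dimensional and spanned by $\det(f_{jk})$ \cite{SS}. If $\Omega_E\psi\ne0$ for some $\psi\in\mathcal W$, then $\psi$ has zero annihilator. So $\mathcal W\cong R_E$, and $\cV_E$ is the socle. Conversely, if $\cV_E$ is a line, then $\mathcal W$ embeds in $R_E$ by self-injectivity. So again $\mathcal W\cong R_E$, and $\Omega_E\ne0$.

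Finally, the only eigenvalue of $\Omega_E$ on $\mathcal W$ is the Jacobian, and the Jacobian is zero if $\dim\mathcal W>1$. This gives the trace.
\end{proof}

In particular, at a simple solution the spectral projector is $\Omega_E/\det(\partial f_j/\partial E_k)$.

\begin{corollary}
Under {\rm(NR)} the Hamiltonians have a basis of common eigenvectors if and only if every solution $E$ has multiplicity $2^{\nu(E)-n}$. For the one-boundary RTC all eigenspaces are lines, and they span $\cV$ if and only if $\sA_n(T(\La,\om))$ has no multiple root.
\end{corollary}

\begin{proof}
The first statement combines Theorems~\ref{main} and~\ref{spec}. For one boundary $G=0$, and $\nu(E)\le\deg E=n$ because the eigenspaces of $\hL$ are lines. The eigenvalues are the polynomials $c_n\prod_i(\La-\La_i)$ with $\prod_i(z-T(\La_i,\om))=\sA_n(z)$. There are $N^n$ of them exactly under the stated condition.
\end{proof}

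\section{Degenerate levels}

Large degeneracies already occur in the homogeneous chain with the boundary matrices of \cite{IRST}.

\begin{proposition}
Let $N$ and $n=2m$ be even, $\alpha_\pm=1$ and $\beta_\pm=\delta_\pm=0$. Suppose that $\kp_k^N=u_k^N=\eta_-^N=-1$ and $v_k^N=\eta_+^N=1$. Then some joint eigenspace has dimension at least $2^{n/2}$.
\end{proposition}

\begin{proof}
Here $p=g=r=b=0$, $G=-\eta_+\hy$ and $\xi_k=\zeta_k=1$. Hence $\sX_k=\sY_k$, and \eqref{cl} becomes
\[
\sX_{k+1}-\sX_k=\sA_k,\qquad \sA_k\sA_{k-1}=\sX_k\bigl((z+2)\sX_k+1\bigr).
\]
Define Chebyshev polynomials by $P_{-1}=0$, $P_0=1$, $P_{j+1}=(z+4)P_j-P_{j-1}$. The identity $P_j^2-P_{j+1}P_{j-1}=1$ shows that the solution is $\sX_{2j}=P_{j-1}P_j$, $\sX_{2j+1}=P_j^2$. So $\sA=P_m(P_m-P_{m-1})$, and the spectral equation given by \eqref{f} is
\[
\Phi_E=\sA+\sY=P_m^2 .
\]
The $m$ roots of $P_m$ lie in $(-6,-2)$. They are simple roots of $\sA$, and $\sX=\sY=0$ there.

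Let $E$ be an even polynomial, and consider a one-particle module at $(z,0,0)$ with $z\ne\pm2$. Since $\Delta=q^2\ne0$, we may rescale the $e_\lm$ so that $S$ and $S'$ have constant weights. By \eqref{G}, $E(\hL)-G$ then commutes with $e_\lm\mapsto e_{-\lm}$. It splits into two cyclic tridiagonal blocks of size $N/2$. In \eqref{tri} these blocks have the same $\Gamma$ and opposite values of $\Pi_++\Pi_-$, and the latter do not depend on $E$. Replacing $E$ by $0$ makes both blocks nilpotent, because $\hy^N=0$. Hence $\Pi_++\Pi_-=0$, and both blocks have the same determinant $\varphi_E$.

As in Lemma~\ref{ldet}, $\varphi_E$ is rational in $z$ and polynomial in the coefficients of $E$. By \eqref{det}, $\varphi_E^2=\Phi_E$. So $\varphi_E$ is a polynomial of degree $m$ with a fixed leading coefficient $\pm1$. Thus $E\mapsto\varphi_E$ is a polynomial map between affine spaces of dimension $m$. It is proper, because $E\mapsto\Phi_E$ has no solutions at infinity, and is therefore onto.

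Choose $E$ with $\varphi_E=\pm P_m$. This $E$ is an eigenvalue, and both blocks are singular at each root of $P_m$. Each of these $m$ simple roots contributes two solutions of \eqref{Baxter}. Every other root contributes at least its multiplicity, by Appendix~A. Hence $\nu(E)\ge n+m$, and Theorem~\ref{main} applies.
\end{proof}

For $N=n=2$ this level is $E=c_2(\La^2+6)$.

The power-of-two law fails without (NR). Take $n=1$, $N=4$, $\beta_\pm=\eta_\pm=0$, $\alpha_\pm=\delta_\pm=\kp=u=1$ and $v^2=-\om$. Then \eqref{rec} gives
\[
h=-\La-\bv^{-1}(1+\bu^2)(\bv^2+\om).
\]
The operators $\bu^2$ and $\bv^2$ commute and have one-dimensional joint eigenspaces. So $H_0$ has rank one, and its kernel has dimension $3$.

\section{Discussion}

The basis of separated variables need not exist at special parameters, but the space $\cF$ does, and the eigenvectors keep their determinant form in it. The excess $\nu(E)-n$ of solutions of the Baxter equation measures the degeneracy of a level exactly.

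Some questions remain open. For resonant boundaries Theorem~\ref{spec} gives the spectrum and the non-degenerate eigenvectors, but we have not classified the larger eigenspaces. We have not solved the spectral equations in closed form. Nor have we treated the general Bazhanov--Stroganov chain of \cite{MNP}. Its quantum determinant has zeros coming from the bulk, and these are multiple in the homogeneous case, so Lemma~\ref{llocal} would need a replacement.

\appendix
\section{Derivation of the dimension formula}

We prove Theorem~\ref{main}(iii). Decompose $\cK_E=\bigoplus_\rho\cK_\rho$ according to the roots of $\sA$. Then $\bigwedge^n\cK_E$ is the direct sum of the spaces $\bigotimes_\rho\bigwedge^{n_\rho}\cK_\rho$ with $\sum n_\rho=n$. The condition defining $\cF$ forces $n_\rho=m_\rho$. By the uniqueness of coprime factorization in Hensel's lemma, it then splits into one condition for each root. Therefore
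\[
\cF\cap{\textstyle\bigwedge^n}\cK_E\cong\bigotimes_\rho\mathcal N_\rho ,
\]
where $\mathcal N_\rho\subset\bigwedge^{m_\rho}\cK_\rho$ is the common kernel of the elementary symmetric functions of the operators $z_i-\rho$.

Fix $\rho$ and write $m=m_\rho$, $t=z-\rho$. Bring $E(\hL)-G$ to Smith form over $\C[t]/(t^m)$, with diagonal entries $t^{k_i}$, $0\le k_i\le m$. Then $\cK_\rho\cong\bigoplus_i\C[t]/(t^{k_i})$. The determinant vanishes in $\C[t]/(t^m)$ if and only if $\dim\cK_\rho\ge m$. If $\dim\cK_\rho<m$, then $\mathcal N_\rho=0$. If $\dim\cK_\rho=m$, then $\mathcal N_\rho$ is the whole line $\bigwedge^m\cK_\rho$, on which nilpotent operators vanish. This settles the case $\nu(E)\le n$, and with it the case $G=0$.

In the remaining cases Lemma~\ref{llocal} shows that at most two of the $k_i$ are non-zero. Call them $k$ and $l$, and let $k+l\ge m$. The module $\cK_\rho$ is self-dual. So the dual of $\mathcal N_\rho$ is the quotient of
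\[
\bigoplus_{j=m-l}^{k}\ {\textstyle\bigwedge^j}\bigl(\C[t]/(t^k)\bigr)\otimes{\textstyle\bigwedge^{m-j}}\bigl(\C[t]/(t^l)\bigr)
\]
by the images of the elementary symmetric functions of $t_1,\dots,t_m$.

Let $R(k,j)$ be the ring generated by the coefficients of two monic polynomials $P,P'$ of degrees $j$ and $k-j$, subject to $PP'=t^k$. It is the cohomology ring of the Grassmannian of $j$-planes in $\C^k$. It has dimension $\binom kj$, with a basis of Schur polynomials in the roots of $P$ \cite{Ful}. Division by the Vandermonde determinant identifies $\bigwedge^j(\C[t]/(t^k))$ with $R(k,j)$, so that $\prod_{i\le j}(t-t_i)$ acts as $P$. The $j$-th summand of our quotient is therefore the ring with the relations
\[
PP'=t^k,\qquad QQ'=t^l,\qquad PQ=t^m,
\]
where $Q,Q'$ are monic of degrees $m-j$ and $l-m+j$. Monic polynomials can be cancelled, so these relations are equivalent to
\[
Q=t^{m-k}P',\qquad P=t^{m-l}Q',\qquad P'Q'=t^{k+l-m}.
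\]
The summand is thus $R(k+l-m,k-j)$, and
\[
\dim\mathcal N_\rho=\sum_{j=m-l}^{k}\binom{k+l-m}{k-j}=2^{\dim\cK_\rho-m_\rho}.
\]
The product over all roots is $2^{\nu(E)-n}$, as claimed.

\end{document}
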